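\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{AT}{The Annihilator Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\lt}{\otimes^{\mathbf L}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
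\newcommand{\fq}{\mathfrak q}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}

\begin{document}

\title{Faltings' annihilator theorem in a single degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faltings' annihilator theorem concerns all the local cohomology modules below a given degree. We prove an annihilator theorem and a finiteness theorem for each degree separately. For closed supports they hold over every Noetherian ring, and for arbitrary supports they hold under an openness condition on Serre loci. If Cohen-Macaulay loci are open, then the annihilators can be chosen uniformly, with no assumption on chains of primes or on formal fibers. We also determine the rings for which the classical theorem holds, and show that uniformity fails if one considers a single degree and a single support at the same time.
\end{abstract}

\maketitle

\section{Introduction}

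Let $A$ be a commutative Noetherian ring. A subset of $\spec A$ will be called \emph{stable} if it is stable under specialization. Following \cite{Fal81,Kaw}, one says that the annihilator theorem holds for $A$ when the next statement is true.

\begin{AT}
For every finitely generated $A$-module $M$, every integer $n$ and all stable sets $Y$, $Z$, these two conditions are equivalent\textup:
\begin{itemize}
\item[(A1)] $\height\fp/\fq+\depth M_\fq\ge n$ whenever $\fq\notin Y$ and $\fp\in V(\fq)\cap Z$\textup;
\item[(A2)] some ideal $\fb$ with $V(\fb)\subset Y$ annihilates $H^i_Z(M)$ for all $i<n$.
\end{itemize}
\end{AT}

Faltings \cite{Fal78} established it for quotients of regular rings and for rings with a dualizing complex. Kawasaki \cite[Theorem 1.1]{Kaw} proved it under the following conditions:
\begin{itemize}
\item[(C1)] $A$ is universally catenary;
\item[(C2)] each $A_\fp$ has Cohen-Macaulay formal fibers;
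\item[(C3)] each $A$-algebra of finite type has open Cohen-Macaulay locus.
\end{itemize}
He also chose $\fb$ uniformly, improving a theorem of Raghavan \cite{Rag}. The theorem was extended to complexes by Divaani-Aazar and Zargar \cite{DZ} in the presence of a dualizing complex, and by Takahashi \cite{Tak} under (C1)--(C3).

These results give no information on $H^i_Z(M)$ once annihilation fails in some lower degree. On the other hand, Grothendieck's finiteness theorem \cite[VIII, Th\'eor\`eme 2.1]{SGA2} treats one degree at a time, but it rests on duality and requires $A$ to be locally a quotient of a regular ring. We prove an annihilator theorem in one degree for rings which have no such duality.

By a \emph{finite complex} we mean a bounded complex of finitely generated modules. For a complex $M$ and a prime $\fp$, we write
\[
 L^j_\fp(M)=H^j_{\fp A_\fp}(M_\fp),\qquad \fa^j_\fp(M)=\ann_A L^j_\fp(M).
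\]
We shall use the following weakening of (C3):
\begin{itemize}
\item[(C3$'$)] for each prime $\fq$ and each $n$, there is $f\in A\setminus\fq$ such that $(A/\fq)_f$ satisfies Serre's condition $(S_n)$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $A$ be any Noetherian ring, $M$ a finite complex, $i$ an integer and $Y$, $Z$ stable sets. Assume that $Z$ is closed or that $A$ satisfies \textup{(C3$'$)}. Then the following are equivalent\textup:
\begin{itemize}
\item[(D0)] $L^{i-\dim R/Q}_Q(M\otimes_AR)=0$ whenever $R=\widehat{A_\fp}$ with $\fp\in Z$, and $Q$ is a prime of $R$ with $Q\cap A\notin Y$\textup;
\item[(D2)] some ideal $\fb$ with $V(\fb)\subset Y$ annihilates $H^i_W(M)$ for all stable sets $W\subset Z$.
\end{itemize}
If $A$ satisfies \textup{(C1)} and \textup{(C2)}, then they are also equivalent to
\begin{itemize}
\item[(D1)] $L^{i-\height\fp/\fq}_\fq(M)=0$ whenever $\fq\notin Y$ and $\fp\in V(\fq)\cap Z$.
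\end{itemize}
In any case, if \textup{(D2)} holds with $Y=Z$, then $H^i_Z(M)$ is finitely generated.
\end{thm}

Imposing (D1), respectively (D2), for all $i<n$ gives exactly (A1), respectively (A2). Thus Theorem~\ref{thm:main} contains the theorems of Kawasaki and Takahashi. Its hypotheses for the equivalence of (D1) and (D2) are the best possible.

\begin{thm}\label{thm:char}
The following are equivalent\textup:
\begin{itemize}
\item[(a)] the annihilator theorem holds for $A$\textup;
\item[(b)] \textup{(D1)} and \textup{(D2)} are equivalent for all $M$, $i$, $Y$ and $Z$\textup;
\item[(c)] $A$ satisfies \textup{(C1)}, \textup{(C2)} and \textup{(C3$'$)}.
\end{itemize}
There is a Noetherian domain which satisfies these conditions but not \textup{(C3)}.
\end{thm}

The condition (C3) is the one responsible for uniformity. It suffices by itself, and local cohomology may be replaced by the tensor product with an arbitrary complex. We write $\kappa(\fp)$ for the residue field of $A_\fp$.

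\begin{thm}\label{thm:unif}
Assume that $A$ satisfies \textup{(C3)}, and let $M$ be a finite complex.

\textup{(1)} Only finitely many ideals occur among the $\fa^j_\fp(M)$, where $\fp\in\spec A$ and $j\in\mathbb Z$.

\textup{(2)} There are primes $P_1,\dots,P_m$, not necessarily distinct, with the following property. Let $Y$ be a stable set, $F$ any complex of $A$-modules and $i$ an integer. If $V(\fa^{i-s}_\fp(M))\subset Y$ whenever $H^s(F\lt\kappa(\fp))\ne0$, then $\prod_{P_l\in Y}P_l$ annihilates $H^i(F\lt M)$.

In particular, one can take $\fb=\prod_{P_l\in Y}P_l$ in Theorem~\ref{thm:main} for all $i$, $Y$ and $Z$.
\end{thm}

This includes both the uniform annihilator theorem \cite[Theorem 3.1]{Kaw} and the solution \cite[Theorem 4.1]{Kaw} of a conjecture of Huneke \cite[Conjecture 2.13]{Hun}.

One may ask whether there is still a uniform exponent when only the one module $H^i_Z(M)$ is assumed to be annihilated. In the last section we show that there is none, even over a power series ring over a field.

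\section{Preliminaries}

We work in the derived category of $A$-modules and use the following standard facts; see, for example, \cite{Lip}. If $Z$, $W$ are stable and $X$ is a complex, then
\[
\RG_ZX\cong\RG_ZA\lt X,\qquad \RG_W\RG_ZX\cong\RG_{W\cap Z}X.
\]
The complex $\RG_Z\kappa(\fp)$ is $\kappa(\fp)$ if $\fp\in Z$ and is zero otherwise. For a closed set $C$ and $f\in A$, there is an exact triangle
\begin{equation}\label{eq:tri}
\RG_{C\cap V(f)}X\to\RG_CX\to(\RG_CX)_f\to.
\end{equation}

The first lemma is a familiar argument from the theory of supports of complexes.

\begin{lem}\label{lem:detect}
\textup{(1)} If $X$ is a complex and $H^m(X)\ne0$, then $L^m_\fp(X)\neq0$ for some prime~$\fp$.

\textup{(2)} If $F$ is a complex, $N$ is a module and $H^m(F\lt N)\ne0$, then there are a prime $\fp$ and an integer $s$ such that $H^s(F\lt\kappa(\fp))\ne0$ and $L^{m-s}_\fp(N)\ne0$.
\end{lem}

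\begin{proof}
(1) Let $\fp$ be maximal among the ideals such that $H=H^m_\fp(X)\ne0$. By \eqref{eq:tri}, every element outside $\fp$ acts injectively on $H$. Every element of $\fp$ acts locally nilpotently. Hence $\fp$ is prime and $H_\fp\neq0$.

(2) By (1), $H^m(F\lt(\RG_\fp N)_\fp)\ne0$ for some $\fp$. Since $\RG_\fp N$ is bounded, $H^s(F\lt L^{m-s}_\fp(N))\ne0$ for some $s$. The module $L^{m-s}_\fp(N)$ is a directed union of $A_\fp$-modules of finite length. Therefore $H^s(F\lt\kappa(\fp))\ne0$.
\end{proof}

For modules, the next lemma is a form of the shifted localization principle; see \cite{BS02,NQ,HN}. We include the proof for complexes.

\begin{lem}\label{lem:local}
Let $M$ be a finite complex, $\fp$ a prime, $R=\widehat{A_\fp}$ and $Y$ a stable set.

\textup{(1)} $V(\fa^i_\fp(M))\subset Y$ if and only if $L_Q^{i-\dim R/Q}(M\otimes R)=0$ for all $Q\in\spec R$ with $Q\cap A\notin Y$.

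\textup{(2)} $\fa^i_\fp(M)\subset\fa^{i-\height\fp/\fq}_\fq(M)$ for every prime $\fq\subset\fp$.

\textup{(3)} Assume \textup{(C1)} and \textup{(C2)}. If $Q\in\spec R$ and $\fq=Q\cap A$, then $L_Q^{i-\dim R/Q}(M\otimes R)=0$ if and only if $L^{i-\height\fp/\fq}_\fq(M)=0$.
\end{lem}

\begin{proof}
Let $D$ be a normalized dualizing complex of $R$, and let $\Omega$ be the finitely generated $R$-module $\ext_R^{-i}(M\otimes R,D)$. By local duality \cite[Chapter V]{RD}, the Matlis dual of $\Omega$ is $L^i_\fp(M)$, and the Matlis dual of $\Omega_Q$ over $R_Q$ is $L_Q^{i-\dim R/Q}(M\otimes R)$. Thus $\fa^i_\fp(M)=\ann_A\Omega$. Its zero set is the union of the sets $V(Q\cap A)$, where $Q$ runs through the minimal primes of $\Omega$. This proves (1).

Let $\fq\subset\fp$ and $h=\height\fp/\fq$. Choose a minimal prime $Q$ of $\fq R$ with $\dim R/Q=h$. Then $Q\cap A=\fq$, and $A_\fq\to R_Q$ is faithfully flat with Artinian closed fiber. Hence $L^{i-h}_\fq(M)$ embeds in $L^{i-h}_\fq(M)\otimes R_Q=L^{i-h}_Q(M\otimes R)$, which is annihilated by $\ann_A\Omega$. This proves (2).

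In (3), the ring $R_Q/\fq R_Q$ is Cohen-Macaulay, say of dimension $c$. Since $R/\fq R$ is catenary and equidimensional \cite[Theorem 31.7]{Mat}, we have $c+\dim R/Q=\height\fp/\fq$. If $N$ is a $\fq$-torsion $A_\fq$-module, then $H^s_Q(N\otimes R_Q)=0$ for $s\ne c$, because this holds for $N=\kappa(\fq)$. So the functor $H^c_Q(-\otimes R_Q)$ is exact on such modules. It is faithful because it does not vanish on $\kappa(\fq)$. The assertion follows from the resulting isomorphism $L^{j+c}_Q(M\otimes R)\cong H^c_Q(L^j_\fq(M)\otimes R_Q)$ for $j=i-\height\fp/\fq$.
\end{proof}

Our substitute for a dualizing complex is generic freeness of local cohomology. Results of this type are due to Smith \cite{Smi} and to Hochster and Yao \cite{HY}. The latter obtain filtrations like the one below when $A_\fq$ is Cohen-Macaulay with a canonical module, and they report an extension by S.~Lyu under weaker hypotheses. We need the statement for complexes over arbitrary Noetherian rings, and we deduce it from the graded case by means of the extended Rees module.

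\begin{prop}\label{prop:free}
Let $M$ be a finite complex and $\fq$ a prime. There is $f\in A\setminus\fq$ such that, for every $j$, the module $H^j_\fq(M)_f$ is the union of a chain of submodules $0=N_0\subset N_1\subset\cdots$ whose factors are finitely generated projective $(A/\fq)_f$-modules. In particular, $H^j_\fq(M)_f\to L^j_\fq(M)$ is injective.
\end{prop}

\begin{proof}
Let $\fq=(x_1,\dots,x_r)$ with $r\ge1$. Put $B=A/\fq$ and $P=B[X_1,\dots,X_r]$, where $\deg X_k=1$. Call a graded $P$-module $G$ \emph{good} if there are $0\ne b\in B$ and a finitely generated graded $P_b$-module $N$ with $B_b$-projective components such that $G_b$ is isomorphic to the graded dual $N^\vee=\bigoplus_n\Hom_{B_b}(N_{-n},B_b)$. In this case $G\otimes_B\kappa(\fq)$ satisfies the descending chain condition on graded submodules.

The kernel and the cokernel of a homogeneous map of good modules are good. Indeed, after a localization, the map is the dual of a map $\psi$ of finitely generated graded modules with projective components. By generic freeness \cite[Theorem 24.1]{Mat}, a further localization makes the components of $\coker\psi$ projective. Then the image and the kernel of $\psi$ also have projective components, and so $\Ker\psi^\vee=(\coker\psi)^\vee$ and $\coker\psi^\vee=(\Ker\psi)^\vee$.

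Form the complex $\mathcal M=\bigoplus_{n\in\mathbb Z}\fq^nM\,T^n$ term by term, where $\fq^n=A$ for $n\le0$. It is a complex of graded $A[X_1,\dots,X_r,u]$-modules, on which $X_k$ acts as $x_kT$ and $u$ acts as $T^{-1}$. The action of $u$ is injective. Put
\[
D=\bigoplus_jH^j_{(X)}(\mathcal M),\qquad E=\bigoplus_jH^j_{(X)}(\mathcal M/u\mathcal M).
\]
These are finite sums. We suppress the index $j$, and a subscript $n$ will refer to the degree in $T$.

The module $E$ is good. To see this, resolve $\mathcal M/u\mathcal M$ by a bounded above complex $G$ of finitely generated graded free $P$-modules. Then $E$ is, up to a shift, the cohomology of $G\otimes_PH^r_{(X)}(P)$, and $H^r_{(X)}(P)=P(-r)^\vee$ is good.

We also have $D_n=0$ for $n\gg0$. Indeed, $\mathcal M_{\ge0}$ is a finite complex of graded $A[X]$-modules, so its local cohomology vanishes in large degrees by Serre's theorem. The quotient $\mathcal M/\mathcal M_{\ge0}$ is $(X)$-torsion and lies in negative degrees.

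Now consider the exact couple
\[
D\xrightarrow{u}D\xrightarrow{\pi}E\xrightarrow{\delta}D.
\]
The $m$-th page of its spectral sequence is $E^{(m)}=\mathcal Z^{(m)}/\mathcal B^{(m)}$, where
\[
\mathcal Z^{(m)}=\delta^{-1}(u^{m-1}D),\qquad \mathcal B^{(m)}=\pi(0:_Du^{m-1}).
\]
Its differential $d^{(m)}$ is homogeneous and $P$-linear, with kernel $\mathcal Z^{(m+1)}/\mathcal B^{(m)}$ and image $\mathcal B^{(m+1)}/\mathcal B^{(m)}$. By induction every page is good. The descending chain $\mathcal Z^{(m)}\otimes_B\kappa(\fq)$ is stationary, so there is $m_0$ such that $d^{(m)}\otimes_B\kappa(\fq)=0$ for $m\ge m_0$.

The whole construction commutes with localization. Replacing $A$ by some $A_f$ with $f\notin\fq$, we may thus assume that the components of $E^{(m_0)}$ are finitely generated projective $B$-modules. An endomorphism of a torsion-free $B$-module is zero if it is zero over $\kappa(\fq)$. Hence $d^{(m)}=0$ for all $m\ge m_0$, by induction on $m$.

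For fixed $n$, we have $(u^mD)_n=u^mD_{n+m}=0$ for $m\gg0$. Therefore $\bigcap_m\mathcal Z^{(m)}=\Ker\delta=\pi(D)$. Writing $\bar D=D/\Gamma_{(u)}D$, we obtain
\[
E^{(m_0)}=\pi(D)/\pi(\Gamma_{(u)}D)\cong\bar D/u\bar D.
\]
Finally, $\mathcal M[u^{-1}]=M[T,T^{-1}]$ gives $\bigoplus_jH^j_\fq(M)=D[u^{-1}]_0=\bigcup_nu^n\bar D_n$. The submodules $u^n\bar D_n$ are zero for $n\gg0$ and increase as $n$ decreases. Their factors are the modules $(\bar D/u\bar D)_n$, and the filtration respects the decomposition by $j$.
\end{proof}

The conclusion remains true if $f$ is replaced by a multiple outside $\fq$.

\begin{dfn}\label{dfn:strat}
Let $M$ be a finite complex and $C$ a closed set. An \emph{$M$-stratification} of $C$ is a sequence of pairs $(\fq_1,f_1),\dots,(\fq_r,f_r)$, each as in Proposition~\ref{prop:free}, such that the closed sets $C_0=C$ and $C_k=C_{k-1}\cap V(f_k)$ satisfy
\[
C_r=\emptyset,\qquad C_{k-1}\setminus C_k=V(\fq_k)\setminus V(f_k).
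\]
We put $S_k=C_{k-1}\setminus C_k$, $B_k=(A/\fq_k)_{f_k}$ and $N_{kj}=H^j_{\fq_k}(M)_{f_k}$.
\end{dfn}

Such a sequence always exists. If $C_{k-1}\ne\emptyset$, let $\fq_k$ be one of its minimal primes, and choose $f_k$ as in Proposition~\ref{prop:free} and in all the other minimal primes. The process stops because $\spec A$ is Noetherian. Under (C3$'$), we can choose the $f_k$ so that every $B_k$ satisfies $(S_n)$ for a given $n$. Under (C3), we can make every $B_k$ Cohen-Macaulay.

\section{The proofs of Theorems~\ref{thm:main} and \ref{thm:unif}}

We fix a finite complex $M$ and abbreviate $\fa^j_\fp(M)$ to $\fa^j_\fp$. Both theorems come from the following explicit annihilator, which is available over any Noetherian ring.

\begin{thm}\label{thm:key}
Take an $M$-stratification of a closed set $C$. Let $F$ be a complex and $i$ an integer. Let $\Sigma$ be the finite set of pairs $(k,j)$ such that $L^j_{\fq_k}(M)\ne0$ and
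\begin{equation}\label{eq:sigma}
H^s(F\lt\kappa(\fp))\ne0,\qquad L^{i-j-s}_\fp(A/\fq_k)\ne0
\end{equation}
for some $\fp\in S_k$ and some $s$. Then $\prod_{(k,j)\in\Sigma}\fa^j_{\fq_k}$ annihilates $H^i(F\lt\RG_CM)$.
\end{thm}

\begin{proof}
By \eqref{eq:tri} we have exact triangles
\[
\RG_{C_k}M\to\RG_{C_{k-1}}M\to(\RG_{\fq_k}M)_{f_k}\to.
\]
Together with the truncations of their third terms, they give a finite filtration of $H^i(F\lt\RG_CM)$. It has one factor for each pair $(k,j)$ with $N_{kj}\neq0$, and this factor is a subquotient of $H^{i-j}(F\lt N_{kj})$. Since $N_{kj}\subset L^j_{\fq_k}(M)$, the factor is annihilated by $\fa^j_{\fq_k}$.

It remains to show that $(k,j)\in\Sigma$ if $H^{i-j}(F\lt N_{kj})\ne0$. The functor $H^{i-j}(F\lt-)$ is half exact and commutes with directed unions. So $H^{i-j}(F\lt B_k)\ne0$ by Proposition~\ref{prop:free}. Lemma~\ref{lem:detect} gives $\fp$ and $s$ with $H^s(F\lt\kappa(\fp))\ne0$ and $L^{i-j-s}_\fp(B_k)\ne0$. The second condition forces $\fq_k\subset\fp$ and $f_k\notin\fp$. Thus $\fp\in S_k$ and \eqref{eq:sigma} holds.
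\end{proof}

\begin{proof}[Proof of the equivalences in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:local}~(1), (D0) means that
\begin{equation}\label{eq:point}
V(\fa^i_\fp)\subset Y\quad\text{for all $\fp\in Z$.}
\end{equation}
Under (C1) and (C2), it is equivalent to (D1) by Lemma~\ref{lem:local}~(3), since every prime of $A_\fp$ lies under a prime of $\widehat{A_\fp}$. If (D2) holds, then taking $W=V(\fp)$ and localizing gives $\fb\subset\fa^i_\fp$ for $\fp\in Z$. This implies \eqref{eq:point}.

Conversely, assume \eqref{eq:point}. If $Z$ is closed, take any $M$-stratification of $C=Z$. Otherwise, choose $a$ such that the terms of $M$ vanish in degrees less than $a$, put $n=i-a+1$, and take an $M$-stratification of $C=\spec A$ in which every $B_k$ satisfies $(S_n)$. Let $\fb$ be the product of the ideals $\fa^j_{\fq_k}$ over all the pairs $(k,j)$ with $\emptyset\ne V(\fa^j_{\fq_k})\subset Y$. Then $V(\fb)\subset Y$.

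Let $W\subset Z$ be stable. We apply Theorem~\ref{thm:key} to $F=\RG_WA$, for which $F\lt\RG_CM=\RG_WM$. If $(k,j)\in\Sigma$, then there is $\fp\in S_k\cap W$ with $L^{i-j}_\fp(A/\fq_k)\ne0$. Hence
\[
\depth(A/\fq_k)_\fp\le i-j\le\height\fp/\fq_k.
\]
We assert that there is $\fp'\in Z\cap V(\fq_k)$ with $\height\fp'/\fq_k=i-j$. If $Z$ is closed, then $\fq_k\in Z$, and we find $\fp'$ in a longest chain from $\fq_k$ to $\fp$. In the other case $j\ge a$, so $\depth(A/\fq_k)_\fp<n$. By $(S_n)$ this local ring is Cohen-Macaulay, and we can take $\fp'=\fp$.

Now Lemma~\ref{lem:local}~(2) gives $V(\fa^j_{\fq_k})\subset V(\fa^i_{\fp'})\subset Y$. Thus every pair in $\Sigma$ contributes a factor to $\fb$, and so $\fb H^i_W(M)=0$.
\end{proof}

The last assertion of Theorem~\ref{thm:main} follows from the next result, which needs no assumption on $A$ or on the stable set $Z$.

\begin{thm}\label{thm:fin}
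Suppose that an ideal $\fb$ with $V(\fb)\subset Z$ annihilates $L^i_\fp(M)$ for all $\fp\in Z$. Then $H^i_Z(M)$ is finitely generated.
\end{thm}

\begin{proof}
Let $X$ be the cone of $\RG_\fb M\to\RG_ZM$. If $\fp\in Z\setminus V(\fb)$, then $L^i_\fp(X)=L^i_\fp(M)=0$. For all the other primes, $(\RG_\fp X)_\fp=0$. By Lemma~\ref{lem:detect}, $H^i(X)=0$, so $H^i_\fb(M)\to H^i_Z(M)$ is surjective. It is therefore enough to treat $H^i_\fb(M)$.

Let $\fb=(x_1,\dots,x_r)$ with $r\geq1$. For $n\ge0$, let $K_n$ be the Koszul complex on $x_1^n,\dots,x_r^n$, placed in degrees $0,\dots,r$. These complexes form a direct system in the usual way. Let $K_n^+$ be the subcomplex in positive degrees, and put $M_n=K_n^+[1]\otimes M$. We have exact triangles
\[
K_n\otimes M\to M\to M_n\to
\]
compatible with $n$. The module $H^i_\fb(K_n\otimes M)=H^i(K_n\otimes M)$ is finitely generated. Hence it suffices to show that $H^i_\fb(M)\to H^i_\fb(M_n)$ is zero for some $n$. This map factors through $H^i_\fb(M_0)$.

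Call a direct system \emph{null} if each of its terms maps to zero in some later term. Null systems are closed under subquotients and extensions. The case $C=V(\fb)$ of the following claim finishes the proof.

\begin{claim}
The system $\{H^i_C(M_n)\}_n$ is null for each closed set $C\subset V(\fb)$.
\end{claim}

We first show that $\{L^i_\fp(M_n)\}_n$ is null for $\fp\in V(\fb)$. There are spectral sequences
\[
H^s(K_n^+[1]\otimes L^t_\fp(M))\Longrightarrow L^{s+t}_\fp(M_n)\qquad(0\le s<r),
\]
natural in $n$. The term with $s=0$ and $t=i$ is a submodule of $L^i_\fp(M)^{\oplus r}$. The transition map multiplies the $k$-th coordinate by $x_k$, so it is zero. A term with $s>0$ equals $H^{s+1}(K_n\otimes L^t_\fp(M))$. This is the Matlis dual of the Koszul homology $H_{s+1}(x_1^n,\dots,x_r^n;\Omega)$ of a finitely generated $\widehat{A_\fp}$-module $\Omega$. These homology modules form an essentially zero inverse system \cite[II, Lemme 9]{SGA2}, so their duals form a null system. Thus $\{L^i_\fp(M_n)\}_n$ is null.

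We now use Noetherian induction on $C$, the case $C=\emptyset$ being trivial. Let $\fp$ be a minimal prime of $C$, and fix $n$. Choose $n'\geq n$ such that $L^i_\fp(M_n)\to L^i_\fp(M_{n'})$ is zero. By Proposition~\ref{prop:free}, there is $f\notin\fp$ such that $H^i_C(M_{n'})_f=H^i_\fp(M_{n'})_f$ embeds in $L^i_\fp(M_{n'})$. Then $H^i_C(M_n)\to H^i_C(M_{n'})_f$ is zero. By \eqref{eq:tri}, the image of $H^i_C(M_n)$ in $H^i_C(M_{n'})$ is contained in the image of $H^i_{C\cap V(f)}(M_{n'})$. By the induction hypothesis, the latter module maps to zero in $H^i_{C\cap V(f)}(M_{n''})$ for some $n''$. Hence $H^i_C(M_n)\to H^i_C(M_{n''})$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Take an $M$-stratification of $\spec A$ in which every $B_k$ is Cohen-Macaulay. Let $\fp\in S_k$ and $h=\height\fp/\fq_k$. The filtration of Proposition~\ref{prop:free} shows that $L^s_\fp(N_{kj})=0$ for $s\ne h$. Hence
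\[
L^{j+h}_\fp(M)\cong L^{j+h}_\fp\bigl((\RG_{\fq_k}M)_{f_k}\bigr)\cong L^h_\fp(N_{kj}),
\]
and this module is annihilated by $\fa^j_{\fq_k}$. With Lemma~\ref{lem:local}~(2) we obtain
\begin{equation}\label{eq:const}
\fa^{j+\height\fp/\fq_k}_\fp=\fa^j_{\fq_k}\quad\text{for all $\fp\in S_k$ and all $j$.}
\end{equation}
This proves (1).

For each pair $(k,j)$ with $\fa^j_{\fq_k}\ne A$, choose a finite list of primes containing $\fa^j_{\fq_k}$ whose product is contained in $\fa^j_{\fq_k}$. Let $P_1,\dots,P_m$ be the concatenation of these lists. Let $Y$, $F$ and $i$ be as in (2). If $(k,j)\in\Sigma$, and $\fp$, $s$ are as in \eqref{eq:sigma}, then $i-j-s=\height\fp/\fq_k$. So $\fa^j_{\fq_k}=\fa^{i-s}_\fp$ by \eqref{eq:const}, and the whole list attached to $(k,j)$ lies in $Y$. Theorem~\ref{thm:key} now gives (2). The last assertion is the case $F=\RG_WA$.
\end{proof}

Let us indicate how \cite[Theorem 4.1]{Kaw} follows. There $A$ satisfies (C1)--(C3), and $M$ is a module with $\dim M_\fp=\height\fp/\fq+\dim M_\fq$ for all $\fq\subset\fp$ in $\supp M$. Let $Y$ be the non-Cohen-Macaulay locus of $M$. Lemma~\ref{lem:local} gives $V(\fa^j_\fp)\subset Y$ for $j<\dim M_\fp$. The rank and height conditions imposed there on the free complex $F$ imply that $H^s(F\otimes\kappa(\fp))=0$ for $\fp\in\supp M$ and $s<-\dim M_\fp$. Hence $\prod_{P_l\in Y}P_l$ annihilates $H^i(F\otimes M)$ for all $i<0$.

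\section{The proof of Theorem~\ref{thm:char}}

Theorem~\ref{thm:main} shows that (c) implies (b).

Let $M$ be a finitely generated module. Since $\depth M_\fq=\inf\{j\mid L^j_\fq(M)\ne0\}$, (A1) says that (D1) holds for all $i<n$. For stable sets $W\subset Z$ there is a spectral sequence $H^a_W(H^b_Z(M))\Rightarrow H^{a+b}_W(M)$. So if $\fb$ is as in (A2), then
\begin{equation}\label{eq:power}
\fb^nH^i_W(M)=0\quad\text{for $0\le i<n$ and all stable $W\subset Z$.}
\end{equation}
Thus (A2) says that (D2) holds for all $i<n$. Hence (b) implies (a). The same argument applies to finite complexes after a shift.

Now assume (a). We argue along the lines of \cite{Fal81,Zho}. Fix a prime $\fq$ and $n\ge1$, and put
\[
M=A/\fq,\quad Y=\{\fp\mid\fp\not\subset\fq\},\quad Z=\{\fp\in V(\fq)\mid\height\fp/\fq\ge n\}.
\]
The only prime of $\supp M$ outside $Y$ is $\fq$, so (A1) holds. By \eqref{eq:power}, there is $c_n\in A\setminus\fq$ such that
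\[
c_nL^j_\fp(A/\fq)=0\quad\text{whenever $j<n\le\height\fp/\fq$.}
\]
If $f=c_1\cdots c_n$ and $\fp\in V(\fq)\setminus V(f)$, then $\depth(A/\fq)_\fp\ge\min\{n,\height\fp/\fq\}$. This proves (C3$'$).

Next let $\fp\supset\fq$ with $\height\fp/\fq=n$, and let $Q$ be a prime of $R=\widehat{A_\fp}$ lying over $\fq$. Lemma~\ref{lem:local}~(1), applied in each degree $j<n$, gives
\[
\depth(R/\fq R)_Q\ge n-\dim R/Q\ge\dim(R/\fq R)_Q.
\]
So $(R/\fq R)_Q$ is Cohen-Macaulay, which proves (C2). Taking $Q$ minimal over $\fq R$, we see that $R/\fq R$ is equidimensional. As $\fp$ and $\fq$ are arbitrary, (C1) follows from \cite[Theorem 31.7]{Mat}. Thus (a) implies (c).

The following example completes the proof.

\begin{exa}
For $d\ge1$, let $X_d\subset\mathbb P^{d+1}_{\mathbb C}$ be a smooth hypersurface of degree $d+2$. Let $R_d$ be the section ring of $\mathcal O(1,1)$ on $X_d\times\mathbb P^1$, and $\mathfrak n_d$ its graded maximal ideal. This is a domain of dimension $d+2$, smooth away from $\mathfrak n_d$. By the K\"unneth formula, its depth at $\mathfrak n_d$ is $d+1$.

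Let $A$ be the localization of $\bigotimes_{d}R_d$ at the complement of the union of the ideals generated by the $\mathfrak n_d$. By a theorem of Hochster \cite[Proposition 1]{Hoc}, $A$ is a Noetherian domain with maximal ideals $\fm_d=\mathfrak n_dA$, each non-zero element lies in only finitely many $\fm_d$, and $A_{\fm_d}$ is the local ring at the vertex of $R_d\otimes_{\mathbb C}K_d$ for some field $K_d$. In particular $A$ is locally excellent, so it satisfies (C1) and (C2).

Every non-empty open set contains some $\fm_d$. Hence the Cohen-Macaulay locus of $A$ is not open, and (C3) fails. However, if $0\neq f\in\fm_1\cdots\fm_n$, then each local ring of $A_f$ is regular or has depth greater than $n$. So $A_f$ satisfies $(S_n)$. If $\fq\ne0$, then $A/\fq$ is semilocal with excellent localizations, and so $(A/\fq)_f$ is Cohen-Macaulay for some $f\notin\fq$. Thus (C3$'$) holds.
\end{exa}

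The condition (C3$'$) passes to algebras essentially of finite type. Indeed, let $B\subset B'$ be a finitely generated extension of domains. By Noether normalization and generic freeness, it is flat with Cohen-Macaulay fibers on a non-empty open subset of $\spec B'$, and $(S_n)$ ascends along such maps. By Nagata's criterion \cite[Theorem 24.5]{Mat}, it follows that (C3$'$) and (C3) agree if $\dim A<\infty$. It also follows that the annihilator theorem holds for every algebra essentially of finite type over the ring of the example. So in the necessity statement quoted in the introduction of \cite{Kaw}, one should read (C3$'$) for (C3) when the dimension is infinite.

\section{A single degree and a single support}

Assume (C3). By Theorem~\ref{thm:unif}, each $M$ has an exponent $m$ with the following property: if some power of an ideal $\fb$ annihilates $H^i_W(M)$ for all stable $W\subset Z$, then $\fb^m$ does. We show that the subsets $W$ cannot be left out of this statement.

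\begin{thm}\label{thm:ex}
Let $K$ be an infinite field and
\[
A=K[t,(1-t)^{-1}][x_1,\dots,x_9,y_1,\dots,y_{48}].
\]
There is a finitely generated $A$-module $M$ such that, for each non-constant monic polynomial $h\in\mathbb Z[t]$, some closed set $Z$ satisfies
\[
H^{47}_Z(M)\cong H^{48}_{(y_1,\dots,y_{48})}\bigl(A/(h,x_1,\dots,x_9)\bigr).
\]
In particular, $\ann H^{47}_Z(M)=(h,x_1,\dots,x_9)$.
\end{thm}

Thus the annihilators have infinitely many radicals as $Z$ varies. For $h=t^k$, the module is annihilated by $t^k$ but not by $t^{k-1}$. It is then supported at the maximal ideal $(t,x,y)$, so the same happens over $K[[t,x,y]]$.

The module $M$ is a combinatorial analogue of a family of line bundles of degree zero; such families were used by Bhatt and Ma \cite{BM} to produce non-closed supports. The set $Z$ is a subspace arrangement which encodes a mapping torus. For an earlier use of simplicial homology to produce annihilators, in mixed characteristic, see \cite{DSZ}.

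\begin{proof}
\emph{The module.} Put $\Lambda=K[t,(1-t)^{-1}]$ and $S=\Lambda[x_1,\dots,x_9]$. Divide the $x$'s into three triples. For $I\subset\{1,2,3\}$, let $\fx_I$ be the ideal generated by the triples with index in $I$, and put $S_I=S/\fx_I$ and $A_I=S_I[y]$. For a $k\times k$ matrix $g$ over $K$, define
\begin{gather*}
\partial_g\colon S_1^k\oplus S_2^k\oplus S_3^k\to S_{12}^k\oplus S_{23}^k\oplus S_{13}^k,\\
(w_1,w_2,w_3)\mapsto(gw_1-w_2,\ w_2-tw_3,\ w_3-w_1).
\end{gather*}
This map respects the grading by monomials in the $x$'s. A non-constant monomial survives in at most one of $S_{12}$, $S_{23}$, $S_{13}$, and $\partial_g$ is surjective in its degree. Computing in degree zero, we get
\begin{equation}\label{eq:coker}
\coker\partial_g\cong\Lambda^k/(g-t)\Lambda^k,
\end{equation}
on which the $x$'s act as zero. In particular, $\partial_1$ is surjective for $k=1$ and $g=1$. We define $M$ by the exact sequence
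\begin{equation}\label{eq:M}
0\to M\to A_1\oplus A_2\oplus A_3\xrightarrow{\partial_1\otimes A}A_{12}\oplus A_{23}\oplus A_{13}\to0.
\end{equation}

\emph{The simplicial complex.} Let $k=\deg h$ and let $g$ be the companion matrix of $h$. Let $G$ be a triangulated wedge of $k$ circles. By simplicial approximation, there are a subdivision $G'$ of $G$ and simplicial maps $\alpha,\beta\colon G'\to G$ such that, on first homology, $\alpha_*$ is an isomorphism and $\beta_*=g\alpha_*$.

For a simplicial map $\gamma\colon G_1\to G_2$ of connected graphs, we use the following mapping cylinder. Order the vertices of $G_1$. For each edge $u<v$ of $G_1$, add to $G_1\sqcup G_2$ all the subsets of $\{u,v,\gamma(v)\}$ and of $\{u,\gamma(u),\gamma(v)\}$. The result contains $G_1$ and $G_2$ as induced subcomplexes and collapses onto $G_2$. The inclusion of $G_1$ induces $\gamma_*$ on homology.

Let $\Delta_1=G'$, and let $\Delta_2$, $\Delta_3$ be copies of $G$. Let $\Delta_{12}$, $\Delta_{13}$, $\Delta_{23}$ be the mapping cylinders of $\beta\colon\Delta_1\to\Delta_2$, $\alpha\colon\Delta_1\to\Delta_3$ and $\mathrm{id}\colon\Delta_2\to\Delta_3$. Let $\Delta$ be their union. Each of the six complexes $\Delta_I$ is connected. We can identify each $H_1(\Delta_I;K)$ with $K^k$ so that $\Delta_1\subset\Delta_{12}$ induces $g$ and the other five inclusions induce the identity.

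We count $\emptyset$ as a face. For $\sigma\in\Delta$, let $c(\sigma)$ be the set of $l\in\{1,2,3\}$ such that $\sigma$ has a vertex in $\Delta_l$. Then $|\sigma|\le3$ and $|c(\sigma)|\le2$. Moreover, $\sigma\in\Delta_I$ if and only if $c(\sigma)\subset I$.

\emph{The closed set.} Choose distinct $\lambda_v\in K$ for the vertices $v$ of $\Delta$, and put
\[
U_v=(1,\lambda_v,\dots,\lambda_v^5)\otimes K^8\subset K^6\otimes K^8=K^{48}.
\]
Any six of these subspaces are independent. For $\tau\in\Delta$, let $\fy_\tau$ be the ideal generated by the linear forms in the $y$'s which vanish on $\sum_{v\in\tau}U_v$. Then $\fy_\sigma+\fy_\tau=\fy_{\sigma\cap\tau}$ and $\fy_\emptyset=(y)$. If $\tau\ne\emptyset$, then $\fy_\tau$ is generated by at most $40$ elements. For faces $\tau\subset\sigma$, put
\[
Z(\tau,\sigma)=V(\fx_{c(\sigma)}A+\fy_\tau),\qquad Z=\bigcup_{\sigma\in\Delta}Z(\sigma,\sigma).
\]

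\emph{A resolution of $\Gamma_Z$.} To a pair $\tau\subset\sigma$ we attach the cube
\[
\square(\tau,\sigma)=\{(z_v)_v\mid 0\le z_v\le1,\ z_v=1\text{ for }v\in\tau,\ z_v=0\text{ for }v\notin\sigma\}.
\]
These cubes form a cell complex. The faces of $\square(\tau,\sigma)$ are the $\square(\tau',\sigma')$ with $\tau\subset\tau'\subset\sigma'\subset\sigma$, and for them $Z(\tau,\sigma)\subset Z(\tau',\sigma')$. So the cellular boundary maps define a complex of functors
\[
0\to D_3\to D_2\to D_1\to D_0\to\Gamma_Z\to0,\qquad D_a=\bigoplus_{|\sigma|-|\tau|=a}\Gamma_{Z(\tau,\sigma)}.
\]
It is exact on injective modules. It is enough to check this on the injective hull $J$ of $A/\fp$. If $\fp\notin Z$, then all the terms vanish. If $\fp\in Z$, then there is a least face $\rho$ with $\fy_\rho\subset\fp$. The cells with $\fp\in Z(\tau,\sigma)$ make up the union of the cubes $\square(\rho,\sigma)$ with $\sigma\supset\rho$ and $\fx_{c(\sigma)}\subset\fp$. This union is non-empty and star-shaped about the vertex $\square(\rho,\rho)$. Our complex is its augmented chain complex with coefficients in $J$, and so it is exact.

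The summands with $\tau\ne\emptyset$ form a subcomplex $D'$ of $D$. The quotient $T=D/D'$ has terms $T_a=\bigoplus_{|\sigma|=a}\Gamma_{Z(\emptyset,\sigma)}$, and its differential is the augmented simplicial boundary, up to sign. For a module $N$ with injective resolution $J^\bullet$, let $\Theta^j(N)$ be the $j$-th cohomology of the total complex of $T(J^\bullet)$, where $T_a(J^b)$ has degree $b-a$. The functors $\Theta^j$ take short exact sequences to long exact sequences.

If $\tau\ne\emptyset$, then $Z(\tau,\sigma)$ is defined by at most $6+40$ equations. Hence the total complex of $D'(J^\bullet)$ has no cohomology in degrees greater than $46$, and
\begin{equation}\label{eq:theta}
H^{47}_Z(N)\cong\Theta^{47}(N).
\end{equation}

\emph{The computation.} Let $E=H^{48}_{(y)}(K[y])$. For $|I|=1,2$, consider the spectral sequence
\[
E_1^{-a,b}=\bigoplus_{|\sigma|=a}H^b_{Z(\emptyset,\sigma)}(A_I)\Longrightarrow\Theta^{b-a}(A_I).
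\]
The summand for $\sigma$ is non-zero only if $b=48+3|c(\sigma)\setminus I|$. The row $b=48$ is thus the augmented chain complex of $\Delta_I$ with coefficients in $S_I\otimes_KE$. All the other non-zero terms have $b\ge51$, and hence total degree at least $48$. Therefore
\[
\Theta^{47}(A_I)=\widetilde H_0(\Delta_I;K)\otimes_KS_I\otimes_KE=0,\qquad
\Theta^{46}(A_I)=H_1(\Delta_I;K)\otimes_KS_I\otimes_KE.
\]
For $I\subset I'$, the map $\Theta^{46}(A_I)\to\Theta^{46}(A_{I'})$ is induced by the inclusion $\Delta_I\subset\Delta_{I'}$ and the projection $S_I\to S_{I'}$. Consequently $\Theta^{46}(\partial_1\otimes A)=\partial_g\otimes_KE$. By \eqref{eq:theta}, \eqref{eq:M} and \eqref{eq:coker},
\[
H^{47}_Z(M)\cong\Theta^{47}(M)\cong(\coker\partial_g)\otimes_KE\cong(\Lambda/h\Lambda)\otimes_KE.
\]
This is $H^{48}_{(y)}((\Lambda/h\Lambda)[y])$, which is a faithful $(\Lambda/h\Lambda)[y]$-module.
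\end{proof}

\end{document}
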